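\documentclass{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\modu}{mod}
\newcommand{\Der}{\mathrm{D^b}}
\newcommand{\Knull}{\mathrm{K}_0}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\vc}{{\vec{c}}}
\newcommand{\vm}{{\vec{m}}}
\newcommand{\vu}{{\vec{u}}}
\newcommand{\vv}{{\vec{v}}}
\newcommand{\vx}{{\vec{x}}}
\newcommand{\vy}{{\vec{y}}}
\newcommand{\vz}{{\vec{z}}}
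\newcommand{\vom}{{\vec{\omega}}}
\newcommand{\ovp}{\overline{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\eul}[1]{\langle #1\rangle}

\begin{document}

\title[Extremality of canonical algebras]{Short proofs for the extremality of canonical algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barot, Kussin and Lenzing singled out the canonical tilting bundle on a
weighted projective line by five extremal properties. According to the first
of them, unless there are exactly two weights, it is up to twist the only
tilting bundle whose indecomposable summands have equal rank. We give a short
proof based on the connectedness of a finite poset. We also prove the other
four characterizations, without using stability or the structure of tubes.
For maximal width the argument covers the wild case, which those authors left
open.
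\end{abstract}

\maketitle

\section{Introduction}

Ringel's canonical algebras date from 1984 \cite{Ri84}. Three years later
Geigle and Lenzing \cite{GL} found their geometric origin: each is the
endomorphism ring of a particular tilting bundle $T_\can$ on a weighted
projective line. Allowing all tilting bundles leads to the much larger class
of \emph{concealed-canonical algebras} \cite{LM96}, and one wants to
recognize the canonical algebras inside it. Ringel \cite{Ri09} collected
criteria for the tame concealed case. Barot, Kussin and Lenzing
\cite[Theorems 2.1--2.5]{BKL} gave five criteria reaching beyond that case.

The first of these, from which two of the others are derived, determines the
tilting bundles whose indecomposable summands have equal rank. Related
classifications are available for
\begin{itemize}
\item[$\circ$] tilting bundles for two weights \cite{CRZ},
\item[$\circ$] tilting bundles for weight type $(2,2,p)$ \cite{CLR},
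\item[$\circ$] tilting sums of line bundles on smooth toric Fano stacks of
Picard number one, in terms of the order on the Picard group \cite{To}.
\end{itemize}
For arbitrary weights the only earlier proofs known to us are those of
\cite{BKL}. We simplify them in three places.

\emph{Equal ranks.} As in \cite{BKL}, the summands are line bundles, indexed
by a subset $J$ of the Picard group, and the task is to confine a
non-canonical $J$ to a subgroup involving only two weights. In \cite{BKL} the
set $J$ is normalized by degree, its members are sorted into types by their
normal forms, and these are compared in pairs. We observe instead that $J$ is
a connected poset, and put the origin below two of its maximal elements. Then
no sorting is needed. This also bypasses a step of the pairwise comparison
which fails as written, see Example~\ref{ex:four}.

\emph{Central simples.} A tilting bundle with line bundle summands $L$ and
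$L(\vc)$ is always a twist of $T_\can$ (Lemma~\ref{lem:ends}). This remark
replaces the count of degrees over the exceptional tubes in \cite{BKL}.

\emph{Width.} One estimate for the Euler form gives both the upper bound and
the case of equality. It replaces the arguments by stability and tubes in
\cite{BKL}, and it needs no hypothesis on the Euler characteristic.

Section~\ref{sect:results} states the theorems, and Section~\ref{sect:setup}
lists the standard facts that enter the proofs in Section~\ref{sect:proofs}.
No result of \cite{BKL} is assumed. Section~\ref{sect:examples} tests the
hypotheses of the main argument on two examples. Background on weighted
projective lines can be found in \cite{GL,CK}.

\section{Five extremal properties}\label{sect:results}

Fix a weighted projective line $\XX$ over an algebraically closed field $k$,
with $t\geq0$ weights $p_1,\ldots,p_t\geq2$. Put
$$
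n=2+\sum_{i=1}^t(p_i-1),\qquad
\ovp=\operatorname{lcm}(p_1,\ldots,p_t),\qquad
\chi_\XX=2-\sum_{i=1}^t\Bigl(1-\frac1{p_i}\Bigr).
$$
Tilting sheaves are taken without repeated indecomposable summands, and
equivalences are $k$-linear. We call a tilting sheaf \emph{canonical} if it
is isomorphic to a line bundle twist of
$T_\can=\bigoplus_{0\leq\vx\leq\vc}\Oo(\vx)$. Its endomorphism ring is then a
canonical algebra. The theorems are numbered as in \cite{BKL}.

\subsection*{Maximal number of line bundles}
We begin with the main theorem.

\begin{thm}[Line bundles]\label{thm:line}
If the indecomposable summands of a tilting sheaf $T$ on $\XX$ have a common
rank, then they are line bundles. If in addition $t\neq2$, then $T$ is
canonical.
\end{thm}

Two weights have to be excluded, as Example~\ref{ex:two} shows.

\subsection*{Homogeneity}
A tilting sheaf is \emph{homogeneous} in $\coh\XX$, or in $\Der(\coh\XX)$, if
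its indecomposable summands lie in one orbit under the self-equivalences of
that abelian, or triangulated, category.

\begin{thm}[Homogeneity]\label{thm:homog}
Let $T=\bigoplus_{i=1}^nT_i$ be a tilting sheaf, $A=\End(T)$ and
$P_i=\Hom(T,T_i)$. Each of the following conditions forces the $T_i$ to be
line bundles and, for $t\neq2$, forces $T$ to be canonical.
\begin{itemize}
\item[(i)] $T$ is homogeneous in $\coh\XX$.
\item[(ii)] $\chi_\XX\neq0$, and $T$ is homogeneous in $\Der(\coh\XX)$.
\item[(iii)] $\chi_\XX\neq0$, and the Coxeter polynomial of the perpendicular
category $T_i^\perp$ is independent of $i$.
\item[(iv)] $\chi_\XX\neq0$, and the Coxeter polynomial of the one-point
extension $A[P_i]$ is independent of $i$.
\end{itemize}
\end{thm}

\subsection*{Maximal number of bijections}
The sheaf $\Kk$ of rational functions gives the \emph{$T$-distinguished
generic module} $G=\Hom(T,\Kk)$ over $\End(T)$.

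\begin{thm}[Bijections]\label{thm:bij}
For a tilting bundle $T$, every arrow of the quiver of $\End(T)$ is
represented in $G$ by an injective or a surjective map. When $t\neq2$, all
these maps are bijective exactly if $T$ is canonical.
\end{thm}

\subsection*{Maximal number of central simples}
By tilting, $\End(T)$-modules become objects of $\Der(\coh\XX)$. A simple
module is \emph{central} if it has rank zero, that is, if it becomes a sheaf
of finite length.

\begin{thm}[Central simples]\label{thm:simples}
The endomorphism ring of a tilting bundle $T$ has at most $n-2$ central
simple modules, with equality exactly if $T$ is canonical.
\end{thm}

\subsection*{Maximal width}
The \emph{width} of a tilting bundle is the largest difference $\mu F-\mu E$
between the slopes of two of its indecomposable summands.

\begin{thm}[Width]\label{thm:width}
A tilting bundle $T$ has width at most $\ovp$, with equality exactly if $T$
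is canonical.
\end{thm}

The bound is known: it follows from \cite[Theorem 2.7]{LP} by Serre duality.
The case of equality is settled in \cite{BKL} for $\chi_\XX\geq0$, and is
stated there as an expectation for $\chi_\XX<0$.

\section{The set-up}\label{sect:setup}

\subsection{The Picard group}
Let $\LL$ be the abelian group with generators $\vc,\vx_1,\ldots,\vx_t$ and
relations $p_i\vx_i=\vc$. Every $\vz\in\LL$ has a unique normal form
$$
\vz=\ell\vc+\sum_{i=1}^t\ell_i\vx_i,\qquad \ell\in\ZZ,\quad 0\leq\ell_i<p_i.
$$
We write $\fl{\vz}=\ell$ and $\supp\vz=\{i\mid\ell_i\neq0\}$. The group $\LL$
is ordered, with $\vz\geq0$ if and only if $\fl{\vz}\geq0$. The chain
$\{a\vx_i\mid 0<a<p_i\}$ is called the \emph{$i$-th arm}. The normal form
shows that $\fl{\vz}+\fl{-\vz}=-|\supp\vz|$, which gives the first two of the
following facts.
\begin{itemize}
\item[(L1)] The interval $[0,\vc]$ consists of $0$, $\vc$ and the arms. It
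has $n$ elements.
\item[(L2)] If $-\vc\leq\vz\leq\vc$, then $|\supp\vz|\leq2$.
\item[(L3)] If $\vz\not\geq0$ and $a\vx_i\leq\vz+\vc$ with $0<a<p_i$, then
$i\in\supp\vz$.
\end{itemize}
For (L3), note that $i\notin\supp\vz$ would give
$\fl{\vz+(p_i-a)\vx_i}=\fl{\vz}<0$.

The degree $\delta\colon\LL\to\ZZ$ sends $\vc$ to $\ovp$ and $\vx_i$ to
$\ovp/p_i$. Therefore
\begin{equation}\label{eq:floor}
\fl{\vz}\leq\delta(\vz)/\ovp,\quad\text{with equality exactly for }
\vz\in\ZZ\vc.
\end{equation}

\subsection{Line bundles and the Euler form}
We use the following basic facts from \cite{GL}; for the determinant see also
\cite{LM93}. The category $\coh\XX$ is connected and hereditary. It has Serre
duality $\mathrm{D}\Ext^1(X,Y)=\Hom(Y,\tau X)$, where $\tau$ is the twist by
$\vom=(t-2)\vc-\sum_i\vx_i$. An indecomposable sheaf is a vector bundle or has
finite length, and $\Ext^1(E,U)=0$ if $E$ is a vector bundle and $U$ has
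finite length. Every vector bundle has a filtration with line bundle factors.
The line bundles are the $\Oo(\vx)$ with $\vx\in\LL$, and a non-zero map
between two of them is injective with cokernel of finite length. Moreover
\begin{align}
\Hom(\Oo(\vx),\Oo(\vy))\neq0&\iff\vx\leq\vy,\label{eq:hom}\\
\Ext^1(\Oo(\vx),\Oo(\vy))=0&\iff\vx\leq\vy+\vc,\label{eq:ext}
\end{align}
and the Euler form $\eul{-,-}=\dim\Hom-\dim\Ext^1$ satisfies
\begin{equation}\label{eq:euler}
\eul{\Oo(\vx),\Oo(\vy)}=1+\fl{\vy-\vx}.
\end{equation}

The Grothendieck group $\Knull(\XX)$ is free of rank $n$ and spanned by
classes of line bundles, and the Euler form is non-degenerate on it. Rank and
determinant are homomorphisms from $\Knull(\XX)$ to $\ZZ$ and to $\LL$,
sending $[\Oo(\vx)]$ to $1$ and to $\vx$. The slope of a non-zero vector
bundle is $\mu E=\delta(\det E)/\rk E$. By \eqref{eq:euler} the class
$\bw=[L(\vc)]-[L]$, for any line bundle $L$, satisfies
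\begin{equation}\label{eq:w}
\eul{e,\bw}=\rk e=-\eul{\bw,e}\qquad\text{for all }e\in\Knull(\XX).
\end{equation}
In particular it does not depend on $L$.

\subsection{Tilting sheaves}
A sheaf $T$ is \emph{rigid} if $\Ext^1(T,T)=0$, and \emph{tilting} if it also
generates $\Der(\coh\XX)$. We need two standard results.
\begin{itemize}
\item[(T1)] A tilting sheaf $T$ with $A=\End(T)$ induces an equivalence
$\Der(\coh\XX)\simeq\Der(\modu A)$ which takes the indecomposable summands of
$T$ to the indecomposable projectives \cite{GL,CK}. So there are $n$ such
summands, their classes form a basis of $\Knull(\XX)$, and $A$ is connected.
\item[(T2)] A non-zero map between indecomposable summands of a rigid sheaf
is a monomorphism or an epimorphism. The non-isomorphic indecomposable
summands $T_i$ have $\End(T_i)=k$, and can be numbered so that
$\Hom(T_j,T_i)=0$ for $j>i$. This is \cite[Lemma 4.1, Corollary 4.2]{HR},
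whose proof applies to $\coh\XX$ by heredity.
\end{itemize}
In (T2) the matrix $(\eul{T_i,T_j})$ is unitriangular. Hence a rigid sheaf
has at most $n$ non-isomorphic indecomposable summands.

\section{Proofs}\label{sect:proofs}

\subsection{Maximal number of line bundles}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By (T1) the common rank divides $\rk\Oo=1$. So
$T=\bigoplus_{\vx\in J}\Oo(\vx)$ for a set $J\subset\LL$ of $n$ elements. By
\eqref{eq:ext} we have $\vx\leq\vy+\vc$ for all $\vx,\vy\in J$, and by
\eqref{eq:hom} and (T1) the poset $J$ is connected. If $J$ has a greatest
element $\vm$, then $J\subseteq[\vm-\vc,\vm]$. Both sets have $n$ elements,
so $T$ is canonical.

Suppose that $J$ has no greatest element. We show that $t=2$. The sets
$\{\vx\in J\mid\vx\leq\vm\}$ with $\vm$ maximal cover $J$, and by
connectedness two of them meet. After a twist, $0$ therefore belongs to $J$
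and lies below two distinct maximal elements. Now $J\subseteq[-\vc,\vc]$. The
two maximal elements are incomparable members of $[0,\vc]$, so they lie on
different arms, say the first and the second.

Since $J\neq[0,\vc]$ and $|J|=n$, there is some $\vz\in J$ with
$\vz\not\geq0$. The support of every such $\vz$ contains the index of every
arm meeting $J$, by (L3), and has at most two elements, by (L2). So all these
supports equal $\{1,2\}$, and no third arm meets $J$. Thus
$J\subseteq\ZZ\vx_1+\ZZ\vx_2$. But $J$ generates $\LL$, being the image of a
basis of $\Knull(\XX)$ under the determinant. Hence $t=2$.
\end{proof}

\subsection{Maximal number of central simples}
This proof and the next one both end with the following lemma.

\begin{lem}\label{lem:ends}
If a tilting bundle $T$ has line bundle summands $L$ and $L(\vc)$, then $T$
is canonical.
\end{lem}

\begin{proof}
For $0\leq\vx\leq\vc$ choose monomorphisms $L\to L(\vx)\to L(\vc)$. They
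induce surjections
$$
\Ext^1(T,L)\to\Ext^1(T,L(\vx)),\qquad \Ext^1(L(\vc),T)\to\Ext^1(L(\vx),T),
$$
the first because $L(\vx)/L$ has finite length, the second by heredity. Both
sources vanish, so $T\oplus L(\vx)$ is rigid. As it cannot have $n+1$
non-isomorphic indecomposable summands, $L(\vx)$ is a summand of $T$. These
$n$ line bundles exhaust $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simples}]
Up to the use of the lemma we follow \cite[Section 4.1]{BKL}. Number the
summands $T_i$ as in (T2), put $r_i=\rk T_i>0$, and let $S_i$ be the
corresponding simple modules. From $\eul{T_i,S_j}=\delta_{ij}$ and
\eqref{eq:w} we obtain H\"ubner's identity \cite{Hu}
\begin{equation}\label{eq:huebner}
\bw=-\sum_{i=1}^n\rk(S_i)\,[T_i].
\end{equation}
Our numbering gives $S_1=T_1$ and, by Serre duality, $S_n=\tau T_n[1]$. Their
ranks are $r_1$ and $-r_n$, so at most $n-2$ simples are central.

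If all the others are central, then $\bw=r_n[T_n]-r_1[T_1]$. Taking ranks
gives $r_1=r_n$, and this number divides $\eul{\Oo,\bw}=1$. So $T_1$ and
$T_n$ are line bundles, and taking determinants gives $T_n=T_1(\vc)$. Now
Lemma~\ref{lem:ends} applies. Conversely, a canonical $T$ has summands $L$
and $L(\vc)$. Since $\bw=[L(\vc)]-[L]$, just two coefficients in
\eqref{eq:huebner} are non-zero.
\end{proof}

\subsection{Maximal width}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $E$ and $F$ be indecomposable summands of $T$. Choose filtrations with
factors $\Oo(\vu_1),\ldots,\Oo(\vu_r)$ for $E$ and
$\Oo(\vv_1),\ldots,\Oo(\vv_s)$ for $F$. Since $\Ext^1(F,E)=0$, formulas
\eqref{eq:euler} and \eqref{eq:floor} give
$$
0\leq\eul{F,E}=\sum_{a,b}\bigl(1+\fl{\vu_a-\vv_b}\bigr)
\leq rs\Bigl(1-\frac{\mu F-\mu E}{\ovp}\Bigr).
$$
Hence $\mu F-\mu E\leq\ovp$. If equality holds, then it holds in
\eqref{eq:floor} for every $\vu_a-\vv_b$, so all the $\vu_a$ and $\vv_b$ are
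congruent modulo $\ZZ\vc$. Then $\fl{\vu_a-\vu_{a'}}=-\fl{\vu_{a'}-\vu_a}$,
and (T2) yields
$$
1=\eul{E,E}=\sum_{a,a'}\bigl(1+\fl{\vu_a-\vu_{a'}}\bigr)=r^2.
$$
Likewise $s=1$. The element $\vv_1-\vu_1$ of $\ZZ\vc$ has degree $\ovp$, so
$F=E(\vc)$, and Lemma~\ref{lem:ends} applies. Conversely, the summands $L$
and $L(\vc)$ of a canonical $T$ attain the bound.
\end{proof}

\subsection{Homogeneity}
The remaining two theorems reduce to Theorem~\ref{thm:line}. The reductions
are those of \cite{BKL}, and we include them for completeness. The identities
for Coxeter polynomials which we verify on the way go back to Lenzing
\cite{Le99}.

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
It suffices to show that the $T_i$ have equal rank. The rank of a sheaf is
its length in the quotient of $\coh\XX$ by the sheaves of finite length. It
is thus invariant under self-equivalences of $\coh\XX$, which settles (i).

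Let $\chi_\XX\neq0$ and $e=[T_i]$. As $\tau^{-\ovp}$ is the twist by
$-\ovp\,\vom=(\ovp\chi_\XX)\vc$, we have
$\tau^{-\ovp}e=e+\ovp\chi_\XX\rk(e)\bw$. By \eqref{eq:w} the coefficient of
$x^{\ovp}$ in the series
$$
H_i=\sum_{m\geq0}\eul{e,\tau^{-m}e}\,x^m
$$
is $1+\ovp\chi_\XX(\rk T_i)^2$. So $H_i$ determines $\rk T_i$.
Self-equivalences of $\Der(\coh\XX)$ preserve the Euler form and commute with
$\tau$, which settles (ii).

Let $\psi$, $\psi'_i$ and $\bar\psi_i$ be the Coxeter polynomials of
$\coh\XX$, $T_i^\perp$ and $A[P_i]$, that is, the characteristic polynomials
of the respective $\tau$ on the Grothendieck groups. Cases (iii) and (iv)
follow from the identities
\begin{equation}\label{eq:cox}
\psi'_i=\psi H_i,\qquad \bar\psi_i=(x+1)\psi-x\psi'_i.
\end{equation}
To check them, extend a basis of $\Knull(T_i^\perp)=\ker\eul{e,-}$ to a basis
of $\Knull(\XX)$ by taking $e$ as last vector. The matrix $C$ of the Euler
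form has determinant $1$ and last row $e^\tr=(0,\ldots,0,1)$. Serre duality
says $C^\tr=-C\tau$, so $B=xC+C^\tr=C(x-\tau)$ has determinant $\psi$. For
the same reason $\psi'_i$ is the minor of $B$ without the last row and
column. Since $e=C^\tr e=-C\tau e$, Cramer's rule gives
$$
\psi'_i/\psi=e^\tr B^{-1}e=\eul{e,(1-x\tau^{-1})^{-1}e}=H_i.
$$
The new simple $A[P_i]$-module $S$ satisfies $\eul{S,S}=1$, $\eul{M,S}=0$ and
$\eul{S,M}=-\eul{P_i,M}$ for all $A$-modules $M$. Therefore
$$
\bar\psi_i=\det\begin{pmatrix}B&-e\\-xe^\tr&x+1\end{pmatrix}
=(x+1)\psi-x\psi'_i,
$$
and \eqref{eq:cox} is proved.
\end{proof}

\subsection{Maximal number of bijections}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
The quasicoherent sheaf $\Kk$ is injective, $K=\End(\Kk)$ is the rational
function field, and $\dim_K\Hom(E,\Kk)=\rk E$ for every vector bundle $E$,
see \cite{Le97}. An arrow is given by a non-zero map $T_u\to T_v$, which is a
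monomorphism or an epimorphism by (T2). The induced $K$-linear map
$\Hom(T_v,\Kk)\to\Hom(T_u,\Kk)$ is thus surjective or injective, and it is
bijective exactly if $\rk T_u=\rk T_v$. The quiver being connected, all these
maps are bijective exactly if all the ranks agree. For $t\neq2$ this means
that $T$ is canonical, by Theorem~\ref{thm:line}.
\end{proof}

\section{Two examples}\label{sect:examples}

The first example shows that the second alternative in the proof of
Theorem~\ref{thm:line} occurs for every pair of weights. The second shows
that rigidity alone does not lead to the two alternatives.

\begin{exa}\label{ex:two}
Let $t=2$, and obtain $J$ from $[0,\vc]$ by replacing $\vc$ with
$\vz=\vc-\vx_1-\vx_2$. The sum of the $\Oo(\vx)$ with $\vx\in J$ is rigid by
\eqref{eq:ext}. It is tilting, since the Koszul sequence
$$
0\to\Oo(\vz)\to\Oo(\vc-\vx_1)\oplus\Oo(\vc-\vx_2)\to\Oo(\vc)\to0
$$
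recovers the missing summand of $T_\can$. It is not canonical, since $J$ has
the two maximal elements $\vc-\vx_1$ and $\vc-\vx_2$.
\end{exa}

\begin{exa}\label{ex:four}
For weight type $(2,2,2)$ consider the torsion subgroup
$$
J=\{0,\ \vx_1-\vx_2,\ \vx_3-\vx_2,\ \vx_1-\vx_3\}
$$
of $\LL$. Being a subgroup contained in $[-\vc,\vc]$, it indexes a rigid sum
of line bundles. Its four members are pairwise incomparable, so it lies in no
translate of $[0,\vc]$. Nor does it lie in a coset of any
$\ZZ\vx_i+\ZZ\vx_j$.

In the arXiv version of \cite[Section 4.2, Case (b)]{BKL}, the inclusion
$J\subseteq\ZZ\vx_1+\ZZ\vx_2$ is deduced from rigidity, from $0\in J$ and
$\delta(J)\geq0$, and from the presence in $J$ of an element
$a_1\vx_1-a_2\vx_2$ with $0<a_i<p_i$. The set above has all these properties,
so that step needs a further input. (We have not compared the journal text.)
In our proof the further input is connectedness.
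\end{exa}

\begin{thebibliography}{99}

\bibitem{BKL} M.~Barot, D.~Kussin and H.~Lenzing, \emph{Extremal properties
for concealed-canonical algebras}, Colloq. Math. \textbf{130} (2013),
183--219. Numbering refers to arXiv:1208.3761.

\bibitem{CLR} J.~Chen, Y.~Lin and S.~Ruan, \emph{Tilting bundles and the
``missing part'' on the weighted projective line of type $(2,2,n)$},
arXiv:1304.5108.

\bibitem{CRZ} J.~Chen, S.~Ruan and H.~Zhang, \emph{Geometric model for
weighted projective lines of type $(p,q)$}, arXiv:2310.04695.

\bibitem{CK} X.-W.~Chen and H.~Krause, \emph{Introduction to coherent sheaves
on weighted projective lines}, arXiv:0911.4473.

\bibitem{GL} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective
curves arising in representation theory of finite dimensional algebras}, in:
Lecture Notes in Math. \textbf{1273}, Springer, 1987, 265--297.

\bibitem{HR} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer.
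Math. Soc. \textbf{274} (1982), 399--443.

\bibitem{Hu} T.~H\"ubner, \emph{Exzeptionelle Vektorb\"undel und Reflektionen
an Kippgarben \"uber projektiven gewichteten Kurven}, Dissertation,
Universit\"at Paderborn, 1996.

\bibitem{Le97} H.~Lenzing, \emph{Generic modules over tubular algebras}, in:
Advances in Algebra and Model Theory, Gordon and Breach, 1997, 375--385.

\bibitem{Le99} H.~Lenzing, \emph{Coxeter transformations associated with
finite dimensional algebras}, in: Progr. Math. \textbf{173}, Birkh\"auser,
1999, 287--308.

\bibitem{LM93} H.~Lenzing and H.~Meltzer, \emph{Sheaves on a weighted
projective line of genus one, and representations of a tubular algebra}, in:
CMS Conf. Proc. \textbf{14}, Amer. Math. Soc., 1993, 313--337.

\bibitem{LM96} H.~Lenzing and H.~Meltzer, \emph{Tilting sheaves and
concealed-canonical algebras}, in: CMS Conf. Proc. \textbf{18}, Amer. Math.
Soc., 1996, 455--473.

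\bibitem{LP} H.~Lenzing and J.~A.~de la Pe\~na, \emph{Wild canonical
algebras}, Math. Z. \textbf{224} (1997), 403--425.

\bibitem{Ri84} C.~M.~Ringel, \emph{Tame algebras and integral quadratic
forms}, Lecture Notes in Math. \textbf{1099}, Springer, 1984.

\bibitem{Ri09} C.~M.~Ringel, \emph{Why are the canonical algebras
canonical?}, lecture notes,
\url{https://www.math.uni-bielefeld.de/~ringel/lectures/canonical/canonical.htm}.

\bibitem{To} R.~Tomonaga, \emph{Higher representation infinite algebras and
toric Fano stacks of Picard number one or two}, arXiv:2511.02641.

\end{thebibliography}

\end{document}
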